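\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\dF}{d_{\mathcal{F}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title[Levi-flat hypersurfaces in dimension two]
{Levi-flat hypersurfaces with real analytic boundary in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

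\begin{document}

\begin{abstract}
Let $H$ be a compact smooth Levi-flat hypersurface in a complex surface, with
real analytic totally real boundary. In Stein manifolds of higher dimension,
Lebl proved that a real analytic boundary without CR singularities forces $H$
to be real analytic. We show that in dimension 2 this is a small divisor
problem. If the Levi foliation has no holonomy and its periods are Diophantine,
then $H$ is real analytic, whatever its topology, and even if the boundary is
empty. On the other hand, there are such hypersurfaces in $\C^2$, with
non-Diophantine periods, that are nowhere real analytic. For circle bundles over
an annulus we find the exact condition: real analytic regularity holds for a
given rotation number if and only if that number satisfies Yoccoz's
condition~$\sH$.
\end{abstract}

\maketitle

\section{Introduction} \label{section:intro}

Let $X$ be a complex surface, and let $H \subset X$ be a compact $C^\infty$
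Levi-flat hypersurface whose boundary $M$ is real analytic. This paper concerns
one question: \emph{Must $H$ be real analytic?} We show that $H$ can be nowhere
real analytic, even when $X=\C^2$ and $M$ has no CR singularities. We also show
that when the Levi foliation has no holonomy, the answer depends on the
arithmetic of its periods.

In a Stein manifold of dimension $N \geq 3$, Lebl \cite{Lebl} proved that $H$ is
real analytic if the CR singularities of $M$ form a holomorphically convex set.
His proof starts from a local fact: the CR orbits of $M$ determine $H$ near $M$.
The same structure underlies the existence results of Dolbeault, Tomassini and
Zaitsev \cite{DTZ} and of Lebl, Noell and Ravisankar \cite{LNR}. When $N=2$ it is
absent. A totally real surface locally bounds many Levi-flat hypersurfaces,
analytic or not, so any regularity theorem has to be global.

The classical results for $N=2$ concern hypersurfaces foliated by discs. See
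Bishop \cite{Bishop}, Moser and Webster \cite{MW}, and Huang and Krantz \cite{HK}
for the local theory, and Bedford and Gaveau \cite{BG} for spheres. Bedford
\cite{Bedford} studied stability under perturbation of the boundary, and
discussed regularity in an appendix. Here the leaves will usually be dense in $H$.

We need a few definitions. Write $\T = \R/\Z$ and
$S_\delta = \{ \tau \in \C \mid \abs{\Im \tau} < \delta \}$. Circle
diffeomorphisms preserve orientation and are identified with their lifts to $\R$.
Hypersurfaces are embedded, and smooth up to the boundary. We call $H$
\emph{real analytic} if it lies in a real analytic hypersurface without boundary,
so that in particular it extends past $M$.

Suppose that $H$ is connected and orientable, and that $M$ is totally real or
empty. The leaves of the Levi foliation are then transverse to $M$. We say $H$ is
\emph{without holonomy} if every leaf has trivial holonomy. By Sacksteder's
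theorem \cite{Sacksteder}, applied to the double of $H$ if $M \neq \emptyset$,
there is then a transverse invariant measure with full support and no atoms.
Its integrals over loops form a finitely generated group $\Gamma \subset \R$, the
group of \emph{periods}, which is well defined up to scale. Either $\Gamma$ is
cyclic and all leaves are compact, or all leaves are dense. The periods are
\emph{Diophantine} if $\Gamma$ has nonzero generators $\gamma_0,\ldots,\gamma_k$
such that, for some $c,\nu>0$,
\begin{equation} \label{eq:dioph}
\sum_{j=0}^k \abs{e^{i\gamma_j \xi}-1} \geq c \abs{\xi}^{-\nu}
\qquad \text{for all real $\xi$ with $\abs{\xi} \geq 1$.}
\end{equation}
This is the usual simultaneous Diophantine condition on the ratios
$\gamma_j/\gamma_0$. For $k \geq 1$ it holds for almost all
$(\gamma_0,\ldots,\gamma_k)$.

\begin{thm} \label{thm:reg}
Let $X$ be a complex surface, and let $H \subset X$ be a compact connected
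orientable $C^\infty$ Levi-flat hypersurface without holonomy. Suppose that
$M = \partial H$ is real analytic and totally real, or empty. If the periods of
$H$ are Diophantine, then $H$ is real analytic. The same is true if the leaves
are compact and $M \neq \emptyset$.
\end{thm}

There is no Stein hypothesis, and no restriction on the topology of $H$.

The arithmetic hypothesis cannot be removed, as the simplest hypersurfaces with
noncompact leaves already show. For a smooth circle diffeomorphism $h$, let
$T_h$ be the quotient of $\R \times \T$ by $(x+1,\theta) \sim (x,h(\theta))$. We
call $H$ \emph{annular} with \emph{return map} $h$ if it is diffeomorphic to
$T_h \times [0,1]$ in such a way that the leaves are the images of the strips
$\R \times \{\theta\} \times [0,1]$. The boundary is then a pair of totally real
tori. We call the rotation number $\alpha$ of $h$ the \emph{rotation number} of
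$H$. If $\alpha$ is irrational, then $H$ is without holonomy and
$\Gamma = \Z + \alpha\Z$.

Let $\sH$ be the set of irrational $\alpha$ such that every real analytic circle
diffeomorphism with rotation number $\alpha$ is real analytically conjugate to a
rotation. Yoccoz \cite{Yoccoz2} described $\sH$ explicitly in terms of continued
fractions. It lies strictly between the Diophantine numbers and the Brjuno
numbers. Thus it has full measure, while its complement is residual.

\begin{thm} \label{thm:example}
For every irrational $\alpha \notin \sH$ there is an annular $C^\infty$ Levi-flat
hypersurface $H \subset \C^2$, with rotation number $\alpha$ and real analytic
boundary, that is not real analytic near any of its points.
\end{thm}

This range of $\alpha$ is exactly right.

\begin{thm} \label{thm:sharp}
For $\alpha \in \R$ the following are equivalent.
\begin{enumerate}[(i)]
\item In every complex surface, every annular $C^\infty$ Levi-flat hypersurface
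with rotation number $\alpha$ and real analytic boundary is real analytic.
\item $\alpha \in \sH$.
\end{enumerate}
\end{thm}

These theorems can be read as statements about a degenerate elliptic equation.
A graph $\Im w = u(z,s)$, where $s = \Re w$, is Levi-flat when
\begin{equation} \label{eq:levi}
(1+u_s^2)\,u_{z\bar z} + \abs{u_z}^2 u_{ss}
- 2\Re \bigl( (u_s+i)\, u_{\bar z}\, u_{zs} \bigr) = 0 .
\end{equation}
Consider $C^\infty$ solutions on a slab $0 \leq \Im z \leq a$ that have period 1
in $\Re z$ and in $s$, and have real analytic boundary values. Such a solution is
real analytic if its rotation number lies in $\sH$. For every other irrational
rotation number, our construction gives a slab and a solution that is nowhere
real analytic.

We do not treat boundaries with CR singularities, and we treat foliations with
holonomy only in the annular case. We do not know the optimal arithmetic
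condition in Theorem \ref{thm:reg} for general $H$.

Let us indicate where the methods come from. Forstneri\v{c} and
Laurent-Thi\'ebaut \cite{FL} showed that a closed defining form for the Levi
foliation gives a defining function that is pluriharmonic to infinite order.
Theorem \ref{thm:reg} is a convergence statement in that setting. Its proof
follows the Newton schemes which show that smooth KAM tori are analytic
\cite{Salamon,GL}, and it measures analyticity by a family of diffeomorphisms, as
in \cite{Angenent}. As in Moser's problem on commuting circle maps \cite{Moser},
the linearized equation is overdetermined. We get around this by using only a left
inverse. The proof of Theorem \ref{thm:sharp} borrows the idea of Lyubich, Radu
and Tanase \cite{LRT} of making the dynamics on a center manifold holomorphic by
a quasiconformal map. In our case there is no ambient dynamical system, and the
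center manifold is built from solutions of a nonlinear Cauchy--Riemann equation.
A related influence of circle dynamics on analyticity, for delay equations, was
found by Mallet-Paret and Nussbaum \cite{MN}.

The boundary is removed by reflection in \S\ref{section:reflect}. Theorem
\ref{thm:reg} is proved in \S\ref{section:reg}, and the positive half of Theorem
\ref{thm:sharp} in \S\ref{section:annular}. The examples of
\S\ref{section:examples} prove Theorem \ref{thm:example} and the other half of
Theorem \ref{thm:sharp}. Throughout, we use that smooth maps and tensors on real
analytic manifolds can be approximated by real analytic ones \cite{Grauert}.

\section{Reflection and holonomy} \label{section:reflect}

\begin{lemma} \label{lemma:double}
Let $H \subset X$ be a compact orientable $C^\infty$ Levi-flat hypersurface whose
boundary $M$ is nonempty, real analytic and totally real. Then a neighbourhood of
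$H$ embeds holomorphically in a complex surface $\hat X$ with an antiholomorphic
involution $\sigma$, such that $\sigma$ fixes $M$ pointwise,
$H \cap \sigma(H) = M$, and $\hat H = H \cup \sigma(H)$ is a compact $C^\infty$
Levi-flat hypersurface without boundary.
\end{lemma}

\begin{proof}
Near $M$ there is a unique antiholomorphic involution $\sigma$ fixing $M$. Near
$p \in M$ choose holomorphic coordinates $(z,w)$ in which $M = \R^2$ and the leaf
through $p$ is tangent to the $z$-axis. If $t$ is a smooth local first integral
of the Levi foliation, then $(z,t)$ are coordinates on $H$. After a change of
sign, $H$ is given by $w = \phi(z,t)$, $\Im z \geq 0$. Here $\phi$ is smooth,
holomorphic in $z$, and real for real $z$, and $\phi_t \neq 0$. Schwarz reflection
extends $\phi$ and all its $t$-derivatives across $\Im z = 0$, and the extension
is smooth by Cauchy's formula. Hence $H \cup \sigma(H)$ is a smooth Levi-flat
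hypersurface near $M$. This gives the double $\hat H$ of $H$ a smooth structure.

Take a tubular neighbourhood using a metric that is $\sigma$-invariant near $M$.
As $\sigma$ reverses the coorientation, it acts near $M$ by
$(p,v) \mapsto (\sigma p,-v)$. Let $\hat X = \hat H \times (-\delta,\delta)$, with
$\sigma$ given by this formula. Over $H$ we use the complex structure of $X$, and
over $\sigma(H)$ the one that makes $\sigma$ antiholomorphic. The two agree
near $M$.
\end{proof}

If $M=\emptyset$ we put $\hat H = H$. In either case it suffices to prove that
$\hat H$ is real analytic. The folding map $\hat H \to H$ takes leaves to leaves
and is injective on small transversals. So $\hat H$ is without holonomy if $H$ is.

\begin{lemma} \label{lemma:closedform}
If $H$ is without holonomy and has Diophantine periods, then the foliation of
$\hat H$ is defined by a smooth closed nowhere vanishing 1-form $dt$ with group of
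periods $\Gamma$. On the universal cover, the level sets of $t$ are connected.
\end{lemma}

\begin{proof}
By the theorems of Novikov and Sacksteder \cite{Novikov,Sacksteder}, the leaves in
the universal cover are the fibres of a smooth submersion $t$ onto $\R$, and the
induced action of $\pi_1(\hat H)$ on $\R$ is topologically conjugate to the action
of $\Gamma$ by translations. Scale so that $\gamma_0=1$, and choose $t$ so that
$\gamma_0$ acts by $t \mapsto t+1$. The other generators are then commuting smooth
circle diffeomorphisms, whose rotation numbers are simultaneously Diophantine by
\eqref{eq:dioph}. Such diffeomorphisms are simultaneously $C^\infty$ conjugate to
rotations. This is due to Herman and Yoccoz \cite{Herman,Yoccoz1} for $k=1$, and
to Fayad and Khanin \cite[Theorem 1]{FK} for $k \geq 2$. Compose $t$ with the
conjugacy.
\end{proof}

We will also use a standard fact about circle maps.

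\begin{lemma} \label{lemma:subexp}
If a smooth circle diffeomorphism $h$ has no hyperbolic periodic point, then
$\frac1n \log (h^n)' \to 0$ uniformly.
\end{lemma}

\begin{proof}
It suffices that $\log h'$ have integral zero for every invariant probability
measure. For irrational rotation number this follows from Denjoy's inequality
\cite{Herman}, which bounds $\log (h^n)'$ uniformly along a sequence
$n \to \infty$. For rational rotation number, invariant measures are carried by
periodic points.
\end{proof}

\section{Real analytic regularity} \label{section:reg}

Assume that the periods are Diophantine, and let $dt$ be the form of Lemma
\ref{lemma:closedform}. Give $\hat H$ any real analytic structure, and approximate
$dt$ by a cohomologous real analytic form. The segment between the two forms
consists of nowhere vanishing forms, so they are isotopic by Moser's argument.
Hence $\hat H$ has a real analytic structure in which $dt$ is real analytic. Call
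this abstract real analytic manifold $Y$. The inclusion $Y \to \hat X$ is only
smooth.

Let $\sF$ be the foliation, and $\dF$ the differential along its leaves. Fix a real
analytic metric on $Y$, a point $y_0 \in Y$, and a real analytic vector field $Z$
with $dt(Z)=1$. The next lemma is the only place in this section where small
divisors appear.

\begin{lemma} \label{lemma:divisors}
There is an $r$ such that $\norm{du}_{C^m} \leq C_m \norm{\dF u}_{C^{m+r}}$ for all
$m \geq 0$ and all $u \in C^\infty(Y)$.
\end{lemma}

\begin{proof}
Let $\rho_s$ be the flow of $Z$, and let $\gamma \in \Gamma$. On the universal
cover, $\rho_\gamma$ followed by a deck transformation preserves $t$. So each $y$ is
joined to $\rho_\gamma(y)$ by a path in a leaf, which locally can be chosen to depend
smoothly on $y$. Integrating along these paths gives
$\norm{u \circ \rho_\gamma - u}_{C^m} \leq C \norm{\dF u}_{C^m}$.

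Put $P(\xi) = \sum_j \abs{e^{i\gamma_j\xi}-1}^2$ and
$b_j(\xi) = i\xi (e^{-i\gamma_j\xi}-1)/P(\xi)$, so that
\[
i\xi = \sum_j b_j(\xi) (e^{i\gamma_j\xi}-1) .
\]
By \eqref{eq:dioph}, $P$ vanishes only at $0$, where it has a double zero. The $b_j$
are therefore smooth, and $b_j$ and $b_j'$ grow at most polynomially. For large $l$,
then, $b_j(\xi)(1+\xi^2)^{-l}$ is the Fourier transform of an integrable function.
Applying the identity to the bounded functions $s \mapsto u(\rho_s y)$, we get
\[
\norm{Zu}_{C^0} \leq C \sum_j \norm{(1-Z^2)^l (u \circ \rho_{\gamma_j} - u)}_{C^0}
\leq C \norm{\dF u}_{C^{2l}} .
\]
This is the case $m=0$. For the general case apply it to $Z^m u$, noting that $\dF$
commutes with the Lie derivative along $Z$.
\end{proof}

Choose real analytic vector fields $X_1 = Z, X_2,\ldots,X_n$ spanning $TY$, with
$X_2,\ldots,X_n$ tangent to $\sF$. For $s \in \R^n$ let $g_s$ be the time one map of
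$\sum s_i X_i$. It preserves $dt$, so it acts on functions, on leafwise tensors and on
densities. For such an object $u$ we set
\[
\norm{u}_\delta = \sup_{\abs{s}<\delta} \norm{g_s^* u}_{C^0} ,
\]
provided that $s \mapsto g_s^*u$ extends holomorphically to the ball $\abs{s}<\delta$
in $\C^n$. In this section $\C$-valued objects on $Y$ are regarded as $\R^2$-valued,
and are complexified as such.

\begin{lemma} \label{lemma:norms}
Let $0<d<\delta$, with $\delta$ sufficiently small.
\begin{enumerate}[(a)]
\item Suppose $s \mapsto g_s^*u$ extends to a holomorphic map from $\abs{s}<\delta$ to
$L^2$, bounded by $K$. Then $u$ is real analytic, the extension is holomorphic with
values in every $C^m$, and $\norm{g_s^*u}_{C^m} \leq C_m d^{-m-2} K$ for
$\abs{s}<\delta-d$.
\item For a function $u$ we have
$\norm{u}_{\delta-d} \leq \norm{u}_\delta^{1-\kappa} \norm{u}_{C^0}^{\kappa}$, where
$\kappa = d/2\delta$.
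\item For a smooth function $u$ there are real analytic $u_\delta$ with
$\norm{u_\delta-u}_{C^0} \leq C_K \delta^K$ for every $K$, and
$\norm{g_s^*u_\delta - u}_{C^1} \leq C\delta$ for complex $\abs{s}<\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The derivative $\partial_{s_i} g_s^*u$ is the Lie derivative of $g_s^*u$ along a
vector field $X_i(s)$ that is analytic in $(s,y)$, with $X_i(0)=X_i$. This identity
persists for complex $s$ in the sense of distributions, and the $X_i(s)$ span for small
$s$. So derivatives of $g_s^*u$ on $Y$ of order $m$ are combinations, with bounded
holomorphic coefficients, of derivatives in $s$ of order at most $m$. Now use Cauchy's
estimates and the Sobolev embedding $H^{m+2} \subset C^m$. Finally, $u$ is analytic
because $s \mapsto g_s(y)$ is an analytic submersion.

(b) The complex line through $\Re s$ in the direction $\Im s$ meets the ball in a disc
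with a real diameter. If $\abs{s}<\delta-d$, then the harmonic measure at $s$ of this
diameter in the half disc is at least $\kappa$. Apply the two constants theorem.

(c) Embed $Y$ analytically in some $\R^N$ and extend $u$ with compact support. Convolve
with $\delta^{-N}\chi(\cdot/\delta)$, where $\hat\chi \in C_0^\infty$ equals 1 near 0.
The result is entire, and approximates $u$ and its derivatives to infinite order in
$\delta$. Its second derivatives are bounded, uniformly in $\delta$, within distance
$C\delta$ of $\R^N$.
\end{proof}

Let $\sE$ be the closure in $L^2$ of $\dF C^\infty(Y,\R^2)$. We claim that every smooth
element of $\sE$ lies in $\dF C^\infty(Y,\R^2)$. Average $g_s^*$ against a smooth
approximate identity in $s$. By the Lie derivative identity above, the resulting
operators map $L^2$ continuously to $C^\infty$. They also commute with $\dF$ and tend to
the identity on $C^\infty$. So a smooth element of $\sE$ is in the $C^\infty$ closure of
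$\dF C^\infty$, and that space is closed by Lemma \ref{lemma:divisors}.

We now write the equation for $\hat H$. The normal bundle of the leaves in $\hat X$ is
trivialized by $Z$. So there is a smooth map $E(y,\zeta) \in \hat X$, defined for
$y \in Y$ and small $\zeta \in \R^2$, such that $E(y,\cdot)$ is a disc centred at $y$
and transverse to the leaf. Replace $E$ by a close real analytic approximation. For
$\zeta \colon Y \to \R^2$ put $\Phi_\zeta(y) = E(y,\zeta(y))$. By the implicit function
theorem there is a small smooth $\zeta^*$ such that $\Phi_{\zeta^*}(y)$ lies on the local
leaf through $y$. Then $\Phi_{\zeta^*}$ is a diffeomorphism of $Y$ onto $\hat H$ that
preserves $dt$. Our goal is to prove that $\zeta^*$ is real analytic.

Let $\zeta$ be $C^1$ close to $\zeta^*$, and let $V = d\Phi_\zeta(Z)$. The
$(1,0)$-covectors that annihilate $V$ pull back to a line
$\Lambda \subset T^*\sF \otimes \C$. For $\zeta=\zeta^*$ this is the line of $(1,0)$-forms
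of the leaf, so $\Lambda$ and $\bar\Lambda$ are complementary. Let $A$ be the projection
onto $\bar\Lambda$ along $\Lambda$. There is a unique $(1,0)$-covector $\varpi$ along
$\Phi_\zeta$ with
\[
\varpi(V) = 1, \qquad R := \Phi_\zeta^*\varpi|_{T\sF} \in \bar\Lambda .
\]
Define a real linear isomorphism $B \colon \R^2 \to \C$ by
$B\xi = \varpi(\partial_\zeta E \cdot \xi)$. Then $A$, $B$ and $R$ are real analytic
functions of the 1-jet of $\zeta$. Let $A_*,B_*$ be their values for $\zeta^*$. Since the
leaves of $\hat H$ are complex, $R(\zeta^*)=0$.

\begin{lemma} \label{lemma:linear}
We have $R(\zeta^*+\xi) = A_* \dF(B_*\xi) + O(\norm{\xi}_{C^1}^2)$. Moreover
$\norm{\omega}_{L^2} \leq C \norm{A_*\omega}_{L^2}$ for all $\omega \in \sE$.
\end{lemma}

\begin{proof}
Take local holomorphic coordinates in which the leaves are $w = \phi(z,t)$, and write
$\varpi = a(dw - b\,dz)$. For $\zeta=\zeta^*$ we have $a = 1/\phi_t$ and $b=\phi_z$, which
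are holomorphic along the leaves. Let a dot denote the variation at $\zeta^*$ in the
direction $\xi$. Then
\[
B_*\xi = a(\dot w - b \dot z), \qquad
\dot R = a(\dF \dot w - b\, \dF \dot z - \dot b\, \dF z) .
\]
So $\dot R - \dF(B_*\xi)$ is a combination of $\dF z$, $\dF a$ and $\dF b$, all of which
lie in $\Lambda$. Also $\dot R = A_*\dot R$, because $R=AR$ and $R(\zeta^*)=0$. This proves
the first statement.

For a smooth $u \colon Y \to \C$, Stokes' theorem gives
$\int_Y du \wedge d\bar u \wedge dt = 0$. That is, the $(1,0)$ and $(0,1)$ parts of $\dF u$
have the same $L^2$ norm with respect to leafwise area and $dt$. This proves the second.
\end{proof}

We define a Newton step by least squares. Given $\zeta$, let $\omega \in \sE$ be the
solution of
\begin{equation} \label{eq:lsq}
\int_Y \langle A\omega - R, A\omega' \rangle \, d\mathrm{vol} = 0
\qquad \text{for all $\omega' \in \sE$.}
\end{equation}
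If $\omega$ is smooth, write $\omega = \dF u$ with
$u(y_0) = B(y_0)(\zeta-\zeta^*)(y_0)$, and put
\[
\sN\zeta = \zeta - B^{-1}u .
\]
Fix a small $\epsilon_0>0$. For $\delta \leq \epsilon_0$, call $\zeta$
\emph{$\delta$-admissible} if $g_s^*\zeta$ extends holomorphically to $\abs{s}<\delta$ and
satisfies $\norm{g_s^*\zeta - \zeta^*}_{C^1} < \epsilon_0$ there.

\begin{lemma} \label{lemma:newton}
There are constants $C$ and $\ell$ such that, if $\zeta$ is $\delta$-admissible and
$0<d<\delta/4$, then $\sN\zeta$ is defined and
\[
\norm{\sN\zeta - \zeta}_{\delta-d} \leq C d^{-\ell}, \qquad
\norm{\sN\zeta - \zeta^*}_{C^0} \leq C d^{-\ell} \norm{\zeta-\zeta^*}_{C^0}^{3/2} .
\]
\end{lemma}

\begin{proof}
Pull \eqref{eq:lsq} back by $g_s$, which preserves $\sE$ for real $s$. The coefficients of
the resulting problem are analytic functions of $s$ and of the 1-jet of $g_s^*\zeta$. So they
extend holomorphically to $\abs{s}<\delta$, and are uniformly close to those for $s=0$,
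$\zeta=\zeta^*$. By Lemma \ref{lemma:linear} the bilinear form is invertible on
$\sE \otimes \C$, with bounded inverse. Hence $g_s^*\omega$ extends to a bounded holomorphic
map $s \mapsto \omega_s \in \sE \otimes \C$. By Lemma \ref{lemma:norms}(a), $\omega_s$ is
smooth and $\norm{\omega_s}_{C^m} \leq C_m d^{-m-2}$ for $\abs{s}<\delta-d$.

Write $\omega_s = \dF u_s$ with $u_s(y_0)=0$. By Lemma \ref{lemma:divisors}, $u_s$ is
holomorphic in $s$ and $\norm{u_s}_{C^1} \leq C d^{-r-2}$. For real $s$,
\[
g_s^*u = u_s + u(g_s y_0), \qquad
\partial_{s_i} \bigl( u(g_s y_0) \bigr) = (X_i(s) u_s)(y_0) .
\]
Thus $\norm{u}_{\delta-d} \leq C d^{-r-2}$. As $\norm{B^{-1}}_\delta \leq C$, the first
estimate follows.

For the second, put $\xi = \zeta-\zeta^*$, $e = \norm{\xi}_{C^0}$, $u^* = B_*\xi$ and
$\omega' = \omega - \dF u^*$. By Lemma \ref{lemma:linear},
$R = A\, \dF u^* + O(\norm{\xi}_{C^1}^2)$. Testing \eqref{eq:lsq} with $\omega'$ gives
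$\norm{\omega'}_{L^2} \leq C \norm{\xi}_{C^1}^2$. The $C^m$ norms of $\xi$ and $\omega'$ are at
most $C_m d^{-m-3}$. Interpolating with a fixed large $m$, we get, for a fixed $\ell'$,
\[
\norm{\xi}_{C^1} \leq C d^{-\ell'} e^{9/10}, \qquad
\norm{\omega'}_{C^r} \leq C d^{-\ell'} \norm{\omega'}_{L^2}^{9/10}
\leq C d^{-3\ell'} e^{3/2} .
\]
Since $\abs{(u-u^*)(y_0)} \leq C\norm{\xi}_{C^1}^2$, Lemma \ref{lemma:divisors} gives
$\norm{u-u^*}_{C^0} \leq C d^{-3\ell'} e^{3/2}$. Finally,
$\sN\zeta - \zeta^* = B^{-1}\bigl( (B-B_*)\xi + u^* - u \bigr)$.
\end{proof}

Note that the lemma does not say that $R(\sN\zeta)$ is small in the complex domain. That would
require solving the linearized equation, which has infinitely many obstructions. Boundedness
there is enough, because the error on $Y$ itself decreases so fast.

\begin{proof}[Proof of Theorem \ref{thm:reg}]
Suppose first that the periods are Diophantine. Choose $K>6\ell$ so large that
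\begin{equation} \label{eq:K}
\frac{K (4/3)^j}{40 (j+1)^2} \geq \ell+4+j \qquad \text{for all $j \geq 0$.}
\end{equation}
For small $\delta_0$ put
\[
d_j = \frac{\delta_0}{20(j+1)^2}, \qquad \delta_{j+1} = \delta_j - 3d_j, \qquad
e_j = \delta_0^{K(4/3)^j} .
\]
Then $\delta_j > \delta_0/2$ for all $j$. Let $\zeta_0$ be the approximation to $\zeta^*$ given
by Lemma \ref{lemma:norms}(c) for $\delta=\delta_0$, and let $\zeta_{j+1} = \sN\zeta_j$. We claim
that, if $\delta_0$ is small enough, each $\zeta_j$ is $\delta_j$-admissible and
$\norm{\zeta_j-\zeta^*}_{C^0} \leq e_j$.

This holds for $j=0$. Suppose it holds up to $j$. Lemma \ref{lemma:newton} gives
$\norm{\zeta_{j+1}-\zeta^*}_{C^0} \leq C d_j^{-\ell} e_j^{3/2} \leq e_{j+1}$. The correction
$\zeta_{j+1}-\zeta_j$ is therefore at most $2e_j$ on $Y$, and its norm
$\norm{\cdot}_{\delta_j-d_j}$ is at most $C d_j^{-\ell}$. By parts (b) and (a) of Lemma
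\ref{lemma:norms}, and by \eqref{eq:K},
\[
\sup_{\abs{s}<\delta_{j+1}} \norm{g_s^*(\zeta_{j+1}-\zeta_j)}_{C^1}
\leq C d_j^{-\ell-3} e_j^{1/(40(j+1)^2)}
\leq C (j+1)^{2\ell+6} \delta_0^{j+1} .
\]
The sum of the right hand sides is $O(\delta_0)$, so $\zeta_{j+1}$ is $\delta_{j+1}$-admissible.
This proves the claim. It also shows that $g_s^*\zeta_j$ converges uniformly for
$\abs{s}<\delta_0/2$. Hence $\zeta^*$ is real analytic, and so is $\hat H = \Phi_{\zeta^*}(Y)$.

Now suppose that the leaves are compact and $M \neq \emptyset$. The leaves $L_t$ of $\hat H$ are
the fibres of a submersion onto a circle. Its restriction to $M$ is again a submersion, so every
leaf meets $M$, and $\sigma(L_t)=L_t$. The derivative in $t$ trivializes the holomorphic normal
bundle of $L_t$. So the Douady space of $\hat X$ has a one dimensional tangent space at $L_t$. As
$L_t$ is not isolated in it, that space is locally a disc, and the curves it parametrizes are the
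fibres of a holomorphic submersion $F$ defined near $L_t$. The involution $\sigma$ acts
antiholomorphically on the disc, so we may assume $F \circ \sigma = \bar F$. Then
$\hat H = \{ \Im F = 0 \}$ near $L_t$.
\end{proof}

\section{Annular hypersurfaces} \label{section:annular}

For Liouville rotation numbers the return map need not be smoothly linearizable, so a different
argument is needed. Let $f$ be a real analytic circle diffeomorphism. Call $s \in \R$
\emph{stable} for $f$ if, for each $\delta>0$, all iterates $f^n$, $n \in \Z$, extend
holomorphically to one complex neighbourhood of $s$ and map it into $S_\delta$.

\begin{thm} \label{thm:straight}
Let $H$ be an annular $C^\infty$ Levi-flat hypersurface with real analytic boundary. Suppose its
return map $h$ has no hyperbolic periodic point. Then there is a circle homeomorphism $\psi$ such
that $f = \psi \circ h \circ \psi^{-1}$ is a real analytic diffeomorphism, and $H$ is real analytic
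along the leaf labelled $c$ whenever $\psi(c)$ is stable for $f$.
\end{thm}

If the rotation number lies in $\sH$, then $f$ is analytically conjugate to a rotation and every
point is stable. So Theorem \ref{thm:straight} shows that (ii) implies (i) in Theorem
\ref{thm:sharp}. The rest of this section is its proof.

We first choose coordinates on the double. Take the leafwise vector field along the factor $[0,1]$,
replace it near $M$ by its $\sigma$-antisymmetric part, and rescale it away from $M$ so that it
crosses $H$ in time $1/2$. Its flow identifies $\hat H$ with $\T^3$, with coordinates
$(x,y,\theta)$, so that $\sigma(x,y,\theta) = (x,-y,\theta)$ and the leaves are tangent to
$\partial_y$ and to
\[
W = \partial_x + b(x,\theta)\partial_\theta .
\]
The time one map of $W$ on the circle $x=0$ is $h$. Put $z=x+iy$. Changing the sign of $y$ if
necessary, the $(1,0)$-forms of the leaves are the multiples of $dz + \mu\, d\bar z$, where
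$\sup \abs{\mu} < k$ for some $k<1$. Fix $\eta \in (0,1)$ with $k(1+\eta)<1$. Let $\epsilon>0$ be a
small number, depending only on $k$ and $\eta$.

We may assume $\abs{b_\theta} \leq \epsilon/3$. Indeed, let $\rho_s$ be the flow of $W$, and put
\[
\log \varrho = \frac1T \int_0^T \!\! \int_0^s b_\theta \circ \rho_{s'} \, ds'\, ds .
\]
The flow expands the length element $\varrho\, d\theta$ at the rate
$W \log\varrho + b_\theta = \frac1T\int_0^T b_\theta \circ \rho_s \, ds$. By Lemma
\ref{lemma:subexp} this is uniformly small for large $T$. Normalizing each circle to have length 1
at most doubles the bound. Take the normalized length as the new $\theta$. This conjugates $h$
smoothly and does not affect $\mu$.

Extend the coordinates to a neighbourhood of $\hat H$ by a function $v$, using the geodesics of a
$\sigma$-invariant metric, so that $\partial_v = J\partial_\theta$ along $\hat H$. With
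$\tau = \theta+iv$ we have $\sigma(z,\tau) = (\bar z,\bar\tau)$. These coordinates are only smooth.
For a graph $\tau=\tau(z)$ put $p = \tau_z - b/2$, where $b = b(x,\Re\tau)$. At points with $v=0$,
the tangent plane of the graph is complex exactly when $\tau_{\bar z} - b/2 = \mu p$. By the implicit
function theorem, for small $v$ and $p$ the condition reads
\begin{equation} \label{eq:curve}
\tau_{\bar z} = b/2 + Q(z,\tau,p),
\end{equation}
where $Q$ is smooth and $Q = \mu p$ for $v=0$.

Let $\tau$ solve \eqref{eq:curve}. Identify the normal bundle of its graph with the $\tau$-plane, and
let $I(z)$ be the complex structure that this plane inherits. It is a smooth function of $(z,\tau,p)$,
equal to $i$ when $v=0$. The solutions of the linearization of \eqref{eq:curve} are the holomorphic
sections of the normal bundle, as one sees in holomorphic coordinates in which the curve is an axis.
Consequently,
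\begin{equation} \label{eq:complexlinear}
\text{if $\xi$ solves the linearization of \eqref{eq:curve}, then so does $I\xi$.}
\end{equation}
Along a leaf of $\hat H$ the linearization is
$\xi_{\bar z} - \mu\xi_z = \frac12(1-\mu) b_\theta \Re\xi + Q_v \Im\xi$. It has a nonvanishing real
solution, given by the nearby leaves. So \eqref{eq:complexlinear} yields
$Q_v = \frac i2 (1-\mu) b_\theta$ at $v=p=0$.

Let $\chi \colon \C \to \C$ be a smooth radial 1-Lipschitz map, equal to the identity on the disc of
radius $\delta$, with $\abs{\chi} \leq 2\delta$. We replace \eqref{eq:curve} by the globally defined
equation
\begin{equation} \label{eq:cut}
\tau_{\bar z} = \sG(z,\tau,\tau_z)
:= b/2 + Q\bigl( z, \theta + i\chi(v), \chi(\tau_z - b/2) \bigr) ,
\qquad z \in \R \times \T .
\end{equation}
If $\delta$ is small, then $\sG$ is smooth, bounded, Lipschitz in $z$, $k$-Lipschitz in $\tau_z$, and
$\epsilon$-Lipschitz in $\tau$. For the last bound, note that
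$\abs{D_\tau \sG} \leq 2\sup\abs{b_\theta} + O(\delta)$. The equation is invariant under $\sigma$,
under $z \mapsto z+1$ and under $\tau \mapsto \tau+1$.

Let $L^2_\eta$ be the $L^2$ space on $\R \times \T$ with norm $\norm{e^{-\eta\abs{x}} g}_{L^2}$. The
\emph{mean} of a function will be its average over the circle $x=0$. For $g \in L^2_\eta$ there is a
unique $u = Kg \in L^2_\eta$ of mean zero with $u_{\bar z} = g$, and
\begin{equation} \label{eq:dbar}
\norm{u}_{L^2_\eta} \leq \tfrac{2}{\eta} \norm{g}_{L^2_\eta}, \qquad
\norm{u_z}_{L^2_\eta} \leq (1+\eta) \norm{g}_{L^2_\eta} .
\end{equation}
To see this, expand in Fourier series in $y$, so that $u_n' - 2\pi n u_n = 2g_n$. For $n=0$ we have
$u_0 = 2\int_0^x g_0$ and $(u_z)_0 = g_0$. For $n \neq 0$, $u_n$ is the convolution of $2g_n$ with a
one sided exponential, so $\norm{u_n} \leq 2(2\pi\abs{n}-\eta)^{-1}\norm{g_n}$. On the nonzero modes,
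the second bound then follows because the $z$ and $\bar z$ derivatives of $e^{-\eta\abs{x}}u$ have
equal $L^2$ norms. The same holds with $\eta/2$ in place of $\eta$.

We also need the interior estimate for the Beltrami equation \cite[Chapter 5]{AIM}. There is a $q>2$,
depending on $k$, such that if $u \in W^{1,2}(D)$, $D' \Subset D$ and
$\abs{u_{\bar z}} \leq k\abs{u_z} + \abs{g}$, then
\begin{equation} \label{eq:interior}
\norm{\nabla u}_{L^q(D')} \leq C \bigl( \norm{u}_{L^q(D)} + \norm{g}_{L^q(D)} \bigr) .
\end{equation}

\begin{lemma} \label{lemma:apriori}
Let $\eta'$ be $\eta$ or $\eta/2$. Suppose that $u$, $\nabla u$ and $r$ lie in $L^2_{\eta'}$, that
$r=0$ for $\abs{x}<3$, and that
$\abs{u_{\bar z}} \leq k\abs{u_z} + \epsilon\abs{u} + \abs{r}$. If $m$ is the mean of $u$, then
\[
\norm{u-m}_{L^2_{\eta'}} + \norm{\nabla u}_{L^2_{\eta'}} + \sup_{\abs{x} \leq 2} \abs{u-m}
\leq \tfrac14 \abs{m} + C \norm{r}_{L^2_{\eta'}} .
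\]
\end{lemma}

\begin{proof}
We have $u = m+Kg$ with $g = u_{\bar z}$. Take $\epsilon$ so small that
$k(1+\eta) + 4\epsilon/\eta$ is less than a fixed number below 1. Then \eqref{eq:dbar} gives
$\norm{g} \leq C(\epsilon\abs{m} + \norm{r})$, and the same bound for the first two terms. The supremum
obeys this bound too, by \eqref{eq:interior} applied to $u-m$ and the Sobolev embeddings. The constants
depend only on $k$ and $\eta$, so we may take $C\epsilon \leq 1/4$.
\end{proof}

\begin{lemma} \label{lemma:family}
For each $c \in \C$, equation \eqref{eq:cut} has a unique solution $\tau^c$ with
$\tau^c, \nabla\tau^c \in L^2_\eta$ and $\tau^c(0)=c$. For $\abs{x} \leq 2$, the map
$c \mapsto \tau^c(z)-c$ is $\frac23$-Lipschitz, and the functions $\tau^c - c$ are uniformly bounded in
$C^{1,\beta}$ for some $\beta>0$. The derivative of $\tau^c$ with respect to $c$ in the direction $e$
exists. It is the unique solution $\xi_e \in L^2_\eta$ of the linearization $\sL\xi=0$ of \eqref{eq:cut}
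with $\nabla\xi_e \in L^2_\eta$ and $\xi_e(0)=e$, and
$\norm{\xi_e}_{L^2_{\eta/2}} \leq C\abs{e}$.
\end{lemma}

\begin{proof}
By \eqref{eq:dbar}, the map $g \mapsto \sG(z, m+Kg, (Kg)_z)$ is a contraction of $L^2_\eta$. So there is a
unique solution with any given mean $m$. As $\sG$ is bounded, the solution and its gradient also lie in
$L^2_{\eta/2}$. Lemma \ref{lemma:apriori}, with $r=0$, applies to the difference $u$ of two solutions. It
shows that $m \mapsto \tau(0)-m$ is $\frac14$-Lipschitz, so that $m \mapsto \tau(0)$ is a bijection of
$\C$. It also gives $\abs{u(z)-u(0)} \leq \frac12\abs{m} \leq \frac23\abs{u(0)}$ for $\abs{x} \leq 2$.

Since $\sG$ is bounded, $\nabla\tau^c$ is locally bounded in $L^q$, uniformly in $c$. Applying
\eqref{eq:interior} to difference quotients in $z$ gives a uniform local $W^{2,q}$ bound on $\tau^c-c$, and
hence the $C^{1,\beta}$ bound.

The quotients $(\tau^{c+se}-\tau^c)/s$ and their gradients are bounded by $C\abs{e}$ in $L^2_{\eta/2}$, and
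are locally bounded in $L^q$. As $s \to 0$ we have $\tau^{c+se} \to \tau^c$ locally in $C^1$. So every weak
limit of the quotients solves $\sL\xi=0$ with $\xi(0)=e$, and convergence to it is locally uniform. By Lemma
\ref{lemma:apriori} there is only one such solution.
\end{proof}

Define $F(c) = \tau^c(1)$. It is a differentiable, orientation preserving, bi-Lipschitz homeomorphism of $\C$,
with $DF(c)e = \xi_e(1)$. By uniqueness, $\tau^{F(c)}(z) = \tau^c(z+1)$, and $F$ commutes with conjugation and
with translation by 1. For real $c$ the graph of $\tau^c$ is a leaf of $\hat H$, so $F|_\R = h$.

As $\Im c \to 0$, the difference $\tau^c - \tau^{\Re c}$ tends to zero on $\abs{x} \leq 1$, uniformly in $C^1$.
So there is a strip $U = S_{\delta_1}$ such that, for $c \in U$, we have $\abs{v}<\delta$ and $\abs{p}<\delta$
over $\abs{x} \leq 1$. There $\tau^c$ solves \eqref{eq:curve}, and its graph is a complex curve. Let $I_c$ be the
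structure $I(0)$ for this curve. Put
\[
T(c) = \inf \{ \abs{n} \mid n \in \Z,\ F^n(c) \notin U \} .
\]
The graph of $\tau^c$ is then a complex curve over $\abs{x} \leq T(c)$.

\begin{lemma} \label{lemma:almost}
If $c$ and $F(c)$ lie in $U$, then
\[
\abs{I_{F(c)} DF(c) - DF(c) I_c} \leq C e^{-\eta T(c)/2} .
\]
If $T(c)=\infty$, then $I\xi_e = \xi_{I_c e}$ for $\abs{x} \leq 2$.
\end{lemma}

\begin{proof}
We may assume $T(c) \geq 5$. Take a finite $T$ with $5 \leq T \leq T(c)$, and a real cutoff $\varphi(x)$, with
derivative bounded by 2, that equals 1 for $\abs{x} \leq T-1$ and is supported in $\abs{x}<T$. Put
$u = \varphi I\xi_e - \xi_{I_c e}$. By \eqref{eq:complexlinear}, $r = \sL u$ is supported in
$T-1 \leq \abs{x} \leq T$, and $\abs{r} \leq C\abs{\xi_e}$. Hence
\[
\norm{r}_{L^2_\eta} \leq C e^{-\eta T/2} \norm{\xi_e}_{L^2_{\eta/2}} \leq C e^{-\eta T/2} \abs{e} .
\]
Since $u(0)=0$, Lemma \ref{lemma:apriori} bounds the mean of $u$, and then $\sup_{\abs{x} \leq 2}\abs{u}$, by
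$C\norm{r}_{L^2_\eta}$. Evaluate at $z=1$ for the first statement, and let $T \to \infty$ for the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:straight}]
The positively oriented complex structures on $\R^2$ form a hyperbolic plane, on which orientation preserving linear
maps act isometrically. The $I_c$ lie in a bounded subset. For $c \in U$ consider the structures
$(F^n)^* I_{F^n(c)}$, for $n = 0,1,2,\ldots$, as long as the orbit stays in $U$. By Lemma \ref{lemma:almost}, the
distance between the terms $n$ and $n+1$ is at most $Ce^{-\eta T(F^n c)/2}$. Along an orbit segment contained in $U$,
the function $T$ takes each finite value at most twice. So the sum of these distances is bounded independently of $c$.

Let $\nu_c$ be the last term of the sequence, or its limit if the sequence is infinite. Outside $U$ let $\nu_c=i$. Then
$\nu$ is a measurable conformal structure of bounded dilatation. It is invariant under $F$ on $U \cap F^{-1}(U)$, and
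$\nu_c = I_c$ when $T(c)=\infty$. It is also symmetric under conjugation and under translation by 1.

By the measurable Riemann mapping theorem \cite{AIM} there is a quasiconformal $\psi \colon \C \to \C$, fixing $0$ and
$1$, that carries $\nu$ to the standard structure. By uniqueness it commutes with conjugation and with translation by 1.
The map $f = \psi \circ F \circ \psi^{-1}$ is then conformal near $\R$. It therefore restricts to a real analytic circle
diffeomorphism conjugate to $h$.

Suppose $c_0 \in \R$ and $\psi(c_0)$ is stable. Then $T=\infty$ on a disc $D$ around $c_0$. The map
$(z,c) \mapsto (z,\tau^c(z))$ is locally bi-Lipschitz from $\{\abs{x}<1\} \times D$ onto an open set, on which we define
\[
t(z,\tau^c(z)) = \psi(c) .
\]
This function is continuous and locally in $W^{1,2}$. It is constant on the graphs, which are complex curves. In the normal
direction, almost everywhere, $dt(\xi_e) = d\psi(e)$, and so by Lemma \ref{lemma:almost}
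\[
dt(I\xi_e) = d\psi(I_c e) = i\, d\psi(e) = i\, dt(\xi_e) .
\]
Thus $\bar\partial t = 0$, and $t$ is holomorphic and nonconstant. The hypersurface $\hat H$ lies in $\{\Im t = 0\}$. By
Malgrange's theorem \cite[Chapter VI]{Malgrange}, a smooth submanifold contained in a real analytic subvariety of the same
dimension is real analytic. So $\hat H$ is real analytic along the part of the leaf over $\abs{x}<1$. The points
$\psi(h^n(c_0))$ are stable too, which covers the rest of the leaf.
\end{proof}

\section{Examples} \label{section:examples}

Theorem \ref{thm:straight} has the following counterpart. By the definition of $\sH$ and Lemma \ref{lemma:subexp}, it
contains Theorem \ref{thm:example}.

\begin{thm} \label{thm:realize}
Let $f$ be a real analytic circle diffeomorphism that has no hyperbolic periodic point and is not real analytically
conjugate to a rotation. Then there is an annular $C^\infty$ Levi-flat hypersurface $H \subset \C^2$, with real analytic
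boundary and return map $f$, that fails to be real analytic at every point of some leaf. If the rotation number of $f$ is
irrational, then $H$ is nowhere real analytic.
\end{thm}

The leaves will be the strong stable curves of a skew product over $f$. We will twice need a form of Bernstein's theorem
on separate analyticity.

\begin{lemma} \label{lemma:bernstein}
Let $D \subset \C$ be a disc. Let $u(\lambda,s)$ be bounded, holomorphic in $\lambda \in D$, and continuous in the real
variable $s$ near $s_0$. Suppose that for $\lambda$ in a segment of $D$, the functions $u(\lambda,\cdot)$ extend
holomorphically, with a common bound, to a common neighbourhood of $s_0$. Then for each disc $D' \Subset D$, $u$ extends
holomorphically to the product of $D'$ with a neighbourhood of $s_0$.
\end{lemma}

\begin{proof}
Expand in Chebyshev polynomials on a small interval around $s_0$. The coefficients are uniformly bounded holomorphic
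functions of $\lambda$, and they decay exponentially on the segment. By the two constants theorem they decay exponentially,
and uniformly, on $D'$.
\end{proof}

Choose $\delta>0$ so that $f$ is holomorphic, with $f' \neq 0$, near $\overline{S_\delta}$. Put
\[
g(\theta) = \sum_{j \geq 0} e^{-2\pi\delta 2^j} \cos(2\pi 2^j \theta), \qquad
G(\zeta,\theta) = f(\theta) + \zeta g(\theta) .
\]
By Hadamard's gap theorem, $g$ is holomorphic on $S_\delta$ and extends past no boundary point.

\begin{lemma} \label{lemma:stable}
There are $r,\lambda_0>0$ such that for each $\lambda \in (0,\lambda_0)$ there is a $C^\infty$ function $\phi(\zeta,t)$ on
$\{\abs{\zeta}<r\} \times \R$ with the following properties. It is holomorphic in $\zeta$, real for real $\zeta$, and
\begin{equation} \label{eq:phi}
\phi(0,t)=t, \quad \phi(\zeta,t+1) = \phi(\zeta,t)+1, \quad
\phi(\lambda\zeta,f(t)) = G(\zeta,\phi(\zeta,t)) .
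\end{equation}
\end{lemma}

\begin{proof}
For small $\delta_1$ and small $\zeta$, the map $G(\zeta,\cdot)$ has a holomorphic inverse $\Delta(\zeta,\cdot)$ on
$S_{2\delta_1}$. Let $L \geq 1$ be a Lipschitz constant for $\Delta$ in each variable. Take $\lambda_0 \leq 1/(2L)$ and a small
$r \leq \delta_1/(2L)$. Define
\[
\phi_0(\zeta,t)=t, \qquad
\phi_{n+1}(\zeta,t) = \Delta\bigl( \zeta, \phi_n(\lambda\zeta,f(t)) \bigr) .
\]
Let $V_n$ be the set of complex $t$ with $t,f(t),\ldots,f^n(t) \in S_{\delta_1}$. By induction, $\phi_n$ is holomorphic for
$\abs{\zeta}<r$ and $t \in V_n$, with $\abs{\phi_n-t} \leq 2L\abs{\zeta}$ there. Also
$\abs{\phi_{n+1}-\phi_n} \leq 2^{-n} L \abs{\zeta}$ for $t \in V_{n+1}$.

Let $\kappa>0$. By Lemma \ref{lemma:subexp} there is an $m$ such that $\abs{(f^m)'} \leq e^{\kappa m}$ on a thin strip. Hence
$V_n$ contains a strip of width $c_\kappa e^{-\kappa n}$. As $\kappa$ is arbitrary, Cauchy's estimates show that $\phi_n$
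converges in $C^\infty$ for real $t$. The limit has the stated properties.
\end{proof}

Put $c_\lambda(t) = \phi_\zeta(0,t)$. Differentiating \eqref{eq:phi} gives
\begin{equation} \label{eq:c}
\lambda\, c_\lambda \circ f = f' c_\lambda + g, \qquad \text{so that} \qquad
c_\lambda = -\sum_{n \geq 0} \lambda^n \frac{g \circ f^n}{(f^{n+1})'} .
\end{equation}
The series is bounded and holomorphic for complex $\abs{\lambda}<\lambda_0$.

\begin{lemma} \label{lemma:nonanalytic}
There are arbitrarily small $\lambda>0$ for which $c_\lambda$ is not real analytic.
\end{lemma}

\begin{proof}
Suppose not. By Baire's theorem there is an interval of $\lambda$ for which the $c_\lambda$ extend to a common strip with a
common bound. By Lemma \ref{lemma:bernstein}, all the coefficients $(g \circ f^n)/(f^{n+1})'$ extend holomorphically to one
strip $V \subset S_\delta$.

We claim that $f^n(V) \subset S_\delta$ for all $n \geq 0$. Suppose this holds for smaller exponents. Then $f^n$ is holomorphic
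on $V$, with nonvanishing derivative. If $f^n(V) \not\subset S_\delta$, consider the component of
$V \cap f^{-n}(S_\delta)$ that contains $\R$. It has a boundary point $t_0 \in V$, and $f^n(t_0) \in \partial S_\delta$. Both
$(f^{n+1})'$ and $(g \circ f^n)/(f^{n+1})'$ continue holomorphically past $t_0$. Hence $g$ continues past $f^n(t_0)$, which is
impossible. This proves the claim.

Let $\alpha$ be the rotation number. The functions $f^n(t)-t-n\alpha$ are bounded on $\R$ and have bounded imaginary parts on
$V$, so they are locally bounded on $V$. A subsequence of the averages $\frac1n \sum_{j<n} (f^j - j\alpha)$ therefore converges
to a real analytic increasing $\varphi$, with $\varphi(t+1) = \varphi(t)+1$ and $\varphi \circ f = \varphi+\alpha$. If $\alpha$
is irrational, the zeros of $\varphi'$ form a finite invariant subset of $\T$, which must be empty. If $\alpha$ is rational, then
$f$ has finite order, so it preserves the length element $\varphi'\,dt = \frac1q\sum_{j<q}(f^j)'\,dt$, where $q$ is the order.
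In both cases $f$ is analytically conjugate to a rotation, contrary to hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:realize}]
The mapping torus of $f$ has a smooth map to $\T$ that is a diffeomorphism on each circle. Approximate it by a real analytic map
and invert on the circles. This gives a real analytic $\Psi_0(x,w)$ on $\R^2$ with
\[
\partial_w\Psi_0 > 0, \quad \Psi_0(x,w+1) = \Psi_0(x,w)+1, \quad
\Psi_0(x+1,w) = f(\Psi_0(x,w)) .
\]
For $a>0$ and $z=x+iy$, consider the rectangles
\[
R_0 = \{ \abs{x}<\tfrac14,\ \abs{y}<2a \}, \qquad
R_1 = \{ -\tfrac14<x<\tfrac54,\ \abs{y}<2a \} .
\]
There are $\delta_2,\delta_3>0$ such that the following holds for all small $a$. The function $\Psi_0$ extends holomorphically to
$R_1 \times S_{3\delta_2}$. Each $\Psi_0(z,\cdot)$ is injective, takes values in $S_{\delta/2}$, has derivative with argument close
to 0, and maps $S_{\delta_2/2}$ onto a set containing $S_{\delta_3}$. Choose $\lambda$ as in Lemma \ref{lemma:nonanalytic}, so
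small that $a = \pi/\log(1/\lambda)$ is small in this sense. Then $\lambda^z$ is real on the lines $y=0$ and $y=a$.

For small $\epsilon>0$ we construct a holomorphic perturbation $\Psi$ of $\Psi_0$ such that
\begin{equation} \label{eq:Psi}
\Psi(z+1,w) = G(\epsilon\lambda^z, \Psi(z,w)) \qquad \text{for $z \in R_0$.}
\end{equation}
Define $\gamma$ on $R_0 \times S_{2\delta_2}$ by
$\Psi_0(z+1,w+\gamma(z,w)) = G(\epsilon\lambda^z,\Psi_0(z,w))$. It is holomorphic, periodic in $w$, and $O(\epsilon)$. If
$\Psi(z,w) = \Psi_0(z,w+\psi(z,w))$, then \eqref{eq:Psi} follows from
\begin{equation} \label{eq:cousin}
\psi(z+1,w) - \psi(z,w) = \gamma(z,w+\psi(z,w)) .
\end{equation}

There is a bounded linear operator $P$, from bounded holomorphic functions on $R_0$ to those on $R_1$, with
$Pu(z+1)-Pu(z) = u(z)$. To construct it, take a smooth $\chi(x)$ equal to 0 for $x \leq -1/8$ and to 1 for $x \geq 1/8$. Let
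$\tilde u$ be $(\chi-1)u$ on $R_0$, the translate of $\chi u$ on $R_0+1$, and zero in between. Then $\tilde u$ solves the
difference equation, and $\bar\partial\tilde u$ descends to a bounded form on the annulus $\{\abs{y}<2a\}/\Z$. Subtract its Cauchy
transform in the variable $e^{2\pi i z}$.

For small $\epsilon$, the map $\psi \mapsto P[\gamma(z,w+\psi)]$ is a contraction on the ball of radius $\delta_2/2$ in the bounded
holomorphic functions on $R_1 \times S_{\delta_2}$ that are periodic in $w$. Its fixed point is $O(\epsilon)$ and solves
\eqref{eq:cousin}. Each $\Psi(z,\cdot)$ is then injective on $S_{3\delta_2/4}$, and has an inverse $\Xi(z,\cdot)$ defined on
$S_{\delta_3}$.

For $z \in R_1$ and $t \in \R$, put
\[
w(z,t) = \Xi\bigl( z, \phi(\epsilon\lambda^z,t) \bigr) .
\]
This function is smooth and holomorphic in $z$. It satisfies $w(z,t+1) = w(z,t)+1$, and $\Re w_t > 0$ for small $\epsilon$. By
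\eqref{eq:phi} and \eqref{eq:Psi}, $w(z+1,f(t)) = w(z,t)$ for $z \in R_0$. Therefore
\[
H = \bigl\{ (e^{2\pi i z}, e^{2\pi i w(z,t)}) \bigm| z \in R_1,\ 0 \leq y \leq a,\ t \in \R \bigr\}
\]
is a compact embedded $C^\infty$ Levi-flat hypersurface in $\C^2$. It is annular with return map $f$, the circle $\R/\Z$ being
traversed in the direction of decreasing $x$. On $y=0$ and $y=a$ the number $\epsilon\lambda^z$ is real, so
$\phi(\epsilon\lambda^z,\cdot)$ maps $\R$ onto $\R$. The boundary of $H$ is thus parametrized by
$(x,\theta) \mapsto (e^{2\pi i z}, e^{2\pi i \Xi(z,\theta)})$ with $\theta$ real, and it is real analytic.

Suppose $H$ is real analytic near an interior point with parameters $(z_0,t_0)$. Use the local holomorphic coordinates
$\zeta = \epsilon\lambda^z$ and $\theta = \Psi(z,w)$, in which the leaves are $\theta = \phi(\zeta,t)$. A real analytic Levi-flat
hypersurface is locally the set where a holomorphic submersion $s$ is real, and its leaves are level sets of $s$. So there is a
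smooth local diffeomorphism $s \mapsto t(s)$, with $t(s_0)=t_0$, such that $\phi(\zeta,t(s))$ extends holomorphically near
$(\epsilon\lambda^{z_0},s_0)$. By Lemma \ref{lemma:bernstein} it also extends holomorphically near $(0,s_0)$. Its value and its
$\zeta$-derivative at $\zeta=0$ are $t(s)$ and $c_\lambda(t(s))$. Both are therefore analytic, and so $c_\lambda$ is real analytic
near $t_0$.

By \eqref{eq:c}, the set of points where $c_\lambda$ is not real analytic is closed and $f$-invariant, and by the choice of $\lambda$
it is nonempty. We have shown that $H$ is not real analytic at any interior point of the corresponding leaves, and hence at any point
of them. If the rotation number is irrational, then $f$ is minimal by Denjoy's theorem, and this set is the whole circle.
\end{proof}

Since $\Re w_t>0$, the lift of $H$ to the coordinates $(z,w)$ is a graph $\Im w = u(z,\Re w)$. This is the solution of
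\eqref{eq:levi} mentioned in the introduction.

The last example treats rational rotation numbers, and so completes the proof of Theorem \ref{thm:sharp}.

\begin{example} \label{example:rational}
Let $p/q$ be in lowest terms, let $\kappa>0$ be small, and let
\[
f(t) = t + p/q + \kappa \sin^2(\pi q t) .
\]
This map has rotation number $p/q$ and exactly one periodic orbit, which is parabolic. Theorem \ref{thm:realize} gives a $C^\infty$
Levi-flat $H \subset \C^2$, with real analytic boundary and rotation number $p/q$, that is not real analytic.

Here the singular set can be located exactly. Let $\tilde f$ be the analytic map that Theorem \ref{thm:straight} associates with $H$.
Every nonperiodic real point tends to the periodic orbit under both $\tilde f$ and $\tilde f^{-1}$. By the local theory of attracting and
parabolic points, so does a complex neighbourhood of it, uniformly. Every such point is therefore stable. Hence $H$ fails to be real
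analytic precisely along its one compact leaf.
\end{example}

\end{document}
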